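\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand*\diff{\mathop{}\!\mathrm{d}}
\newcommand{\geo}[2]{\Vert #1\leadsto #2\Vert}

\title{Degree of Convexity and Expected Distances:\\ Near-Linear Algorithms and Quadratic Lower Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the Beer-index of a polygon with $n$ corners and $h$ holes can be computed deterministically with relative error $\eps$ in $n(h+1)\log^{O(1)}(n/\eps)$ time. The best previous algorithm, due to Abrahamsen and Fredslund-Hansen, takes $O(n^2)$ time even for simple polygons. For the expected geodesic $L_2$-distance in a simple polygon, we likewise go from $O(n^2)$ to $n\log^{O(1)}(n/\eps)$ time.

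The earlier algorithms return closed forms, and we prove that some rounding is necessary to beat them. A closed form needs $\Omega(n^2)$ transcendental operations, already for the Beer-index of a simple polygon and the expected distance in a convex polygon. The dependence on the holes is also necessary: under the Strong Exponential Time Hypothesis, computing $O(\log n)$ bits of the Beer-index of a polygon with holes takes $n^{2-o(1)}$ time.
\end{abstract}

\section{Introduction}

Let $P$ be a polygon with $n$ corners and $h$ holes, and draw two points from $P$ uniformly and independently. We study the probability that they see each other and their expected geodesic distance,
\[
B(P)=\frac1{|P|^2}\int_P\int_P[pq\subset P]\diff q\diff p,
\qquad
D(P)=\frac1{|P|^2}\int_P\int_P\geo pq\diff q\diff p .
\]
Here $|\cdot|$ is area and $\geo pq$ is the Euclidean length of a shortest path from $p$ to $q$ in $P$.

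Abrahamsen and Fredslund-Hansen~\cite{AF} compute closed forms for $B(P)$ and, when $P$ is simple, for $D(P)$ in $O(n^2)$ time. They ask whether this is optimal, and they note that they know nothing faster even for $B(P)$ in simple polygons or $D(P)$ in convex polygons. The answer depends on whether one wants a formula or its digits; see Table~\ref{tab}.

\begin{table}[h]
\centering
\begin{tabular}{|l|l|l|l|}
\hline
Problem & Output & Time & Reference\\
\hline
Beer-index ($h$ holes) & relative error $\eps$ & $O(n(h+1)\log^c(n/\eps))$ & Section~\ref{sec:beer}\\
Expected distance (simple) & relative error $\eps$ & $O(n\log^c(n/\eps))$ & Section~\ref{sec:dist}\\
Beer-index (simple) & closed form & $\Omega(n^2)$ & Section~\ref{sec:closed}\\
Expected distance (convex) & closed form & $\Omega(n^2)$ & Section~\ref{sec:closed}\\
Beer-index (with holes) & error $n^{-13}$ & $n^{2-o(1)}$ under SETH & Section~\ref{sec:seth}\\
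\hline
\end{tabular}
\caption{Upper and lower bounds proved in this paper. We have not tried to optimize the absolute constant $c$.}
\label{tab}
\end{table}

\paragraph{Beer-index.}
The number $B(P)$ goes back to Beer~\cite{Beer} and was proposed as a measure of convexity by Stern~\cite{Stern}. Rote~\cite{Rote} expressed it as a sum of $O(n^9)$ closed forms, later reduced to $O(n^7)$. Buchin, Kostitsyna, L\"offler and Silveira~\cite{BKLS} gave an algorithm with a claimed running time of $O(n^2)$. It is shown in~\cite{AF} that this algorithm can take $\Omega(n^4)$ time, and that a rotational sweep does achieve $O(n^2)$.

These closed forms contain logarithms, so they too must be rounded when a number is wanted. Random sampling gives a number directly, but at a cost polynomial in $1/\eps$. Our main result has a cost polynomial in the number of digits.

\begin{theorem}\label{thm:beer}
Given a polygon $P$ with $n$ corners and $h$ holes and a number $0<\eps<1$, we can compute $B(P)$ with relative error at most $\eps$ deterministically, using $O(n(h+1)\log^c(n/\eps))$ arithmetic operations and comparisons. If the coordinates are $L$-bit integers, then $O(n(h+1)(L+\log(n/\eps))^c)$ bit operations suffice.
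\end{theorem}

The first bound does not depend on the aspect ratio of $P$, and we make no general position assumption. For polylogarithmically many digits, the time is near-linear for simple polygons and truly subquadratic whenever $h\le n^{1-\Omega(1)}$.

We triangulate $P$ and remove the diagonals one at a time. The lines through a diagonal form two convex subdivisions of the dual plane, as in the work of Chazelle and Guibas~\cite{CG}. Splitting along diagonals and dualizing is also how~\cite{AF} count visible pairs in a finite set. The contribution of a diagonal is an integral over the overlay of its two subdivisions. Moroz and Aronov~\cite{MA} showed how to integrate piecewise polynomials over an overlay without constructing it. We add two ingredients: an order of the diagonals that keeps the subdivisions small in the presence of holes, and a scale-free approximation of our rational integrands by piecewise polynomials.

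\paragraph{Expected distances.}
Before the $O(n^2)$ algorithm of~\cite{AF}, the best bound for $D(P)$ was Hsu's $O(n^3)$ for convex polygons; see~\cite{AF} for the history. Crofton's formula turns $D(P)$ into an integral over chords, to which the same method applies. For this result, the real RAM may also take square roots and logarithms.

\begin{theorem}\label{thm:dist}
Given a simple polygon $P$ with $n$ corners and a number $0<\eps<1$, we can compute $D(P)$ with relative error at most $\eps$ deterministically in $O(n\log^c(n/\eps))$ time.
\end{theorem}

\paragraph{Lower bounds.}
One would like Theorems~\ref{thm:beer} and~\ref{thm:dist} to return exact formulas. This is impossible, and both quadratic algorithms of~\cite{AF} are unconditionally optimal for the output that they produce. Section~\ref{sec:closed} defines the model.

\begin{theorem}\label{thm:closed}
Every algorithm that returns a closed form for $B(P)$ uses $\Omega(n^2)$ transcendental operations in that form for some simple rectilinear polygon with at most $n$ corners. The same holds for $D(P)$ and convex polygons.
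\end{theorem}

One would also like to remove the factor $h+1$. The usual evidence against such an improvement is a reduction from 3SUM~\cite{GO}, but 3SUM now has truly subquadratic algorithms~\cite{AV}. Fischer~\cite{F1} recovered many geometric lower bounds from a hypothesis on arithmetic progressions, which has since been refuted as well~\cite{ALPPW,F2}. We reduce from satisfiability instead. The Strong Exponential Time Hypothesis (SETH)~\cite{IP} says that there is no $\gamma>0$ such that $k$-SAT on $N$ variables is solvable in $O(2^{(1-\gamma)N})$ time for every $k$.

\begin{theorem}\label{thm:seth}
Let $\gamma>0$. Unless SETH fails, no $O(n^{2-\gamma})$-time algorithm computes $B(P)$ within $n^{-13}$ for all polygons with holes that have at most $n$ corners and integer coordinates in $[0,n^4]$.
\end{theorem}

So under SETH, a running time of $n^a(h+1)^b$ times polylogarithmic factors, with $a,b\ge0$, requires $a+b\ge2$. Reading the input requires $a\ge1$. Since $h<n$, Theorem~\ref{thm:beer} gives the best bound of this form. We do not prove it optimal for each intermediate value of $h$; see Section~\ref{sec:conc}.

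\section{Beer-index}\label{sec:beer}

A polygon is a connected region bounded by $h+1$ disjoint simple closed polygonal curves. We will approximate $V=V(P)=|P|^2B(P)$, the measure of the set of ordered visible pairs.

We first triangulate $P$ in $O(n\log n)$ time~\cite{BCKO}. There are fewer than $2n$ triangles and fewer than $2n$ diagonals. The dual graph has maximum degree $3$, and it has $h$ more edges than a spanning tree. We call the edges of $P$ \emph{walls}, and a \emph{side} is a wall or a diagonal of the triangulation. Each diagonal is either \emph{open} or \emph{closed}, and a closed diagonal is a \emph{door}. All diagonals start closed, and we open them one by one.

\paragraph{Beams.}
Start on a door $d$ and walk along an oriented line that crosses $d$, until the first wall or door. The sequence of sides met, from $d$ to this \emph{far end}, is the \emph{route} of the line. Lines that run into a corner form a null set and have no route. The lines with a given route form a \emph{beam} of $d$.

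Consecutive sides of a route bound a common triangle. Hence a line follows a route, or a prefix of it, exactly when each of its sides has the prescribed endpoint to the left of the line and the other endpoint to the right. In homogeneous line coordinates, a beam is therefore an open polyhedral cone whose facets correspond to corners. We store it as the cyclic list of these corners. If the far end is a door $d'$, then the same beam reversed is a beam of $d'$, and we link the two copies.

To look at the beams of $d$, apply an area-preserving affine map that takes $d$ to $\{0\}\times[0,1]$. Identify the line $y=ax+b$ with the point $(a,b)$ of the strip $\Sigma=\R\times(0,1)$. Each beam becomes a convex polygon, possibly unbounded, with one non-vertical edge per facet. The beams leaving $d$ to the right tile $\Sigma$, and so do those leaving to the left.

Let $N_d$ be the number of beams of $d$ just before $d$ is opened. These beams have $O(N_d)$ edges in total. Indeed, each edge lies on $\partial\Sigma$ or overlaps an edge of a neighbor, two convex tiles share at most one segment, and the adjacency graph is planar.

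\paragraph{Contribution of one door.}
Consider the moment just before $d$ is opened. For $(a,b)\in\Sigma$, let $X_+(a,b)$ and $X_-(a,b)$ be the horizontal distances from $d$ to the points where the line reaches its right and left far ends. Let $W_d$ be the measure of the ordered visible pairs $p,q$ for which $d$ is the last diagonal to be opened among those that $pq$ crosses. Summing over triangles $T$ and diagonals $d$, we have
\begin{equation}\label{eq:sum}
V=\sum_T|T|^2+\sum_dW_d .
\end{equation}
The substitution $p=(-\xi,b-a\xi)$, $q=(\eta,b+a\eta)$ has Jacobian $\xi+\eta$, so
\begin{equation}\label{eq:W}
W_d=2\iint_\Sigma\int_0^{X_-}\!\!\int_0^{X_+}(\xi+\eta)\diff\eta\diff\xi\diff a\diff b
=\iint_\Sigma\left(X_-^2X_++X_-X_+^2\right)\diff a\diff b .
\end{equation}
Two points on the same side of $d$, both before the far end of their line, also see each other. Since $\int_0^X\int_0^X|\xi-\eta|\diff\eta\diff\xi=X^3/3$, the same substitution gives
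\begin{equation}\label{eq:L3}
\Vert X_\pm\Vert_3^3:=\iint_\Sigma X_\pm^3\diff a\diff b\le3V .
\end{equation}

\paragraph{The order of the doors.}
Fix a spanning tree of the dual graph. A tree with $t\ge2$ nodes and maximum degree $3$ has an edge that leaves at most $(2t+1)/3$ nodes on either side. In the first phase we choose such an edge, open the two subtrees recursively, and then open the edge itself. After this, $h$ doors remain. In the second phase we repeatedly open a door that currently has the fewest beams.

\begin{lemma}\label{lem:order}
We have $\sum_dN_d=O(n\log n+nh\log(h+1))$.
\end{lemma}

\begin{proof}
Suppose that $d$ is opened in the first phase and splits a subtree with $t$ triangles. A route from $d$ stays in this subtree and is determined by its last triangle and its far end. Hence $N_d\le3t$, and the first phase contributes $O(n\log n)$.

Now suppose that $m\le h$ doors remain in the second phase. We show that they have at most $2m+5hn$ beams together. The chosen door then has $O(nh/m)$ beams, and summing over $m$ proves the lemma.

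For each door and each of the two directions, the prefixes of the routes form a rooted tree. Its leaves are the beams, and each node has at most two children. Consider a prefix with two children, and let $u$ be the corner opposite its last side in the triangle being entered. The lines following the prefix form an open convex set, and they pass $u$ on both sides. So one of them contains $u$ and no other corner.

Define a \emph{sight line} of $u$ to be a segment from $u$ to a door that crosses only open diagonals and whose supporting line contains no other corner. We have found a sight line of $u$ that meets exactly the sides of the prefix. Thus the number of beams is at most $2m+\sum_uk_u$, where $k_u$ is the number of different sequences of sides met by sight lines of $u$. It remains to show that $k_u\le5h$.

Choose one non-horizontal sight line for each sequence. Sort those pointing upwards by angle, and likewise those pointing downwards. In neither list do the doors contain a subsequence $d,d',d,d'$ with $d\ne d'$. Otherwise the second and third rays would both meet $d$ and $d'$, in opposite orders, and the doors would cross. By the standard bound for Davenport--Schinzel sequences of order two, each list has at most $2m-1$ maximal runs of equal doors.

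Two consecutive sight lines in a run bound a triangle $\Delta$ together with their door. The interior of $\Delta$ contains a corner, since otherwise every side crossing one sight line would also cross the other. The boundary of $\Delta$ meets $\partial P$ only at $u$. Hence the interior of $\Delta$ contains an entire component of $\partial P$, except possibly for the point $u$. These triangles lie in disjoint angular sectors, so there are at most $h+1$ of them. We conclude that $k_u\le2(2m-1)+h+1\le5h$.
\end{proof}

\paragraph{Maintaining the beams.}
Initially each door has four beams. Opening $d$ affects only the beams of other doors whose far end is $d$. Each of them is replaced by its nonempty intersections with the beams on the opposite side of $d$.

We find the new beams by two overlays in $\Sigma$. The first overlays the left beams that end at doors with all right beams. The second overlays the left beams that end at walls with the right beams that end at doors. In particular, we never intersect two beams that both end at walls. Every proper crossing of edges in these overlays is a vertex of a new beam. So a plane sweep~\cite[Chapter~2]{BCKO} takes $O((N_d+M_d)\log n)$ time, where $M_d$ is the total number of edges of the new beams.

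A new beam survives until a door $d'$ at one of its ends is opened, and then its edges are among the $O(N_{d'})$ edges at $d'$. Therefore $\sum_dM_d=O(\sum_dN_d)$, and maintaining all beams takes $O(\sum_dN_d\log n)$ time. Choosing the doors of the second phase adds $O(h^2)$.

\paragraph{Replacing the integrand by polynomials.}
Call a function on $\Sigma$ \emph{$(N,k)$-piecewise} if it is a polynomial of degree at most $k$ on each of at most $N$ interior-disjoint bounded trapezoids, and zero elsewhere. The parallel sides of the trapezoids are vertical, and triangles are allowed.

\begin{lemma}\label{lem:approx}
Let $X$ be $X_+$ or $X_-$, and let $k\ge1$. In $N_dk^{O(1)}$ time we can construct an $(O(kN_d),k)$-piecewise function $\tilde X$ with $\Vert X-\tilde X\Vert_3^3=O(2^{-k})\Vert X\Vert_3^3$.
\end{lemma}

\begin{proof}
Cut each beam by vertical lines through its vertices. It suffices to treat one piece
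\[
\tau=\{(a,b):a\in I,\ s(a)<b<t(a)\},
\]
where $I$ is an open interval and $s,t$ are affine. If the far end is parallel to $d$, then $\tau$ is bounded and $X$ is constant on it, so we keep $X$. Otherwise the far end lies on a line $y=a_ex+b_e$ with $a_e\notin I$. Then $X=\pm(b-b_e)/z$, where $z=|a-a_e|$ ranges over an interval $(z_0,z_1)$ with $0\le z_0<z_1\le\infty$.

Let $X_1,X_2\ge0$ be the values of $X$ at $b=s(a)$ and $b=t(a)$. We can write $t-s=c_1+c_2z$ and $X_1+X_2=(c_3+c_4z)/z$. Let $\asymp$ denote equality up to absolute constant factors. As $X$ is affine in $b$, we have $\int_s^tX^3\diff b\asymp(t-s)(X_1+X_2)^3$. So $\iint_\tau X^3=\int_{z_0}^{z_1}\mu(z)\diff z/z$, where
\[
\mu(z)\asymp(c_1+c_2z)(c_3+c_4z)^3z^{-2}.
\]

Call those of $z_0$, $z_1$, $|c_1/c_2|$, $|c_3/c_4|$ that are defined, positive and finite the \emph{critical values}. Remove from $(z_0,z_1)$ all numbers within a factor $2$ of the last two. At most three intervals $J$ remain. On each of them, both linear factors are within a factor $2$ of a monomial, so
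\[
\mu(z)\asymp Cz^j\qquad\text{for some $C>0$ and } j\in\{-2,-1,1,2\}.
\]
The point is that $j\neq0$. The integral is finite by~\eqref{eq:L3}, so the end of $J$ at which $z^j$ is largest is positive and finite. This end is within a factor $2$ of a critical value. The part of $J$ more than a factor $2^k$ away from it carries an $O(2^{-k})$ fraction of the integral over $J$. We may therefore put $\tilde X=0$ wherever $z$ is not within a factor $2^{k+1}$ of a critical value.

Split the remaining values of $z$ into $O(k)$ intervals, each contained in some $[\zeta,2\zeta]$. On such an interval put $z^*=3\zeta/2$ and replace $1/z$ by
\begin{equation}\label{eq:geom}
\frac1{z^*}\sum_{i=0}^{k-1}\Bigl(1-\frac z{z^*}\Bigr)^i .
\end{equation}
The relative error is $|1-z/z^*|^k\le3^{-k}$, and the resulting $\tilde X$ has degree at most $k$.
\end{proof}

The next lemma is due to Moroz and Aronov~\cite{MA} for constant degree. We need a polynomial dependence on the degree, so we give a proof in Appendix~\ref{app:overlay}.

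\begin{lemma}\label{lem:overlay}
For $(N,k)$-piecewise functions $f$ and $g$ with $N,k\ge2$, the integral $\iint_\Sigma fg$ can be computed exactly with $N(k\log N)^{O(1)}$ arithmetic operations and comparisons.
\end{lemma}

\paragraph{Running time.}
Just before opening $d$, we evaluate~\eqref{eq:W} with $\tilde X_\pm$ in place of $X_\pm$, using Lemma~\ref{lem:overlay} twice. We have $\Vert X_\pm-\tilde X_\pm\Vert_3\le\delta\Vert X_\pm\Vert_3$ with $\delta=O(2^{-k/3})$. By H\"older's inequality and~\eqref{eq:L3}, each of the two terms of~\eqref{eq:W} changes by at most $((1+\delta)^3-1)\cdot3V$. The total error in~\eqref{eq:sum} is thus $O(n\delta V)$, which is at most $\eps V$ for a suitable $k=\Theta(\log(n/\eps))$.

The time is $\sum_dN_d\log^{O(1)}(n/\eps)$, and Lemma~\ref{lem:order} gives the first bound of Theorem~\ref{thm:beer}. The bound on bit operations is proved in Appendix~\ref{app:bits}.

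\section{Expected distances in the $L_2$-metric}\label{sec:dist}

In this section $P$ is simple. Give the space of lines the measure $\diff\ell=\diff r\diff\varphi$, where $\varphi\in[0,\pi)$ is the direction and $r$ is the signed distance from the origin. Crofton's formula~\cite{San} says that a polygonal path $\pi$ has length $\frac12\int\#(\ell\cap\pi)\diff\ell$.

Almost every line meets $P$ in disjoint \emph{chords}. Each chord $\kappa$ splits $P$ into two parts, with areas $A(\kappa)|P|$ and $(1-A(\kappa))|P|$. A shortest path crosses $\kappa$ once if $\kappa$ separates its endpoints, and otherwise not at all. Two random points are separated with probability $2A(\kappa)(1-A(\kappa))$, so
\begin{equation}\label{eq:crofton}
D(P)=\int\sum_{\kappa\subset\ell}A(\kappa)\bigl(1-A(\kappa)\bigr)\diff\ell .
\end{equation}
This is a Euclidean counterpart of counting the pairs separated by a slab, which is how~\cite{AF} treat the $L_1$-metric.

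\subsection{Additive error}

\begin{lemma}\label{lem:add}
For $0<\delta<1$, we can compute $D(P)$ within $\delta\cdot\mathrm{diam}(P)$ in $n\log^{O(1)}(n/\delta)$ time.
\end{lemma}

\begin{proof}
Open the diagonals as in Section~\ref{sec:beer}, and assign each chord to the last opened diagonal that it crosses. Just before $d$ is opened, its chords correspond to the points of $\Sigma$ whose two beams both end at walls. Let $\chi_\pm$ indicate that the right or left beam ends at a wall. This time we map $d$ to $\{0\}\times[0,1]$ by a similarity. Then $\diff\ell=\Vert d\Vert w(a)\diff a\diff b$, where $w(a)=(1+a^2)^{-3/2}$ and $\iint_\Sigma w=2$.

The part of $P$ that the chord cuts off together with the upper endpoint of $d$ is split by $d$ into two polygons. Let $A_-$ and $A_+$ be their areas divided by $|P|$. The contribution of $d$ to~\eqref{eq:crofton} is
\begin{equation}\label{eq:J}
\Vert d\Vert\iint_\Sigma\chi_-\chi_+\,(A_-+A_+)(1-A_--A_+)\,w(a)\diff a\diff b .
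\end{equation}
Consider a beam ending at a wall on the line $y=a_ex+b_e$. The shoelace formula gives $A_\pm=c_0+(c_1+c_2b)X_\pm$ on this beam, which is a quadratic polynomial divided by $a-a_e$. If the wall is vertical, $A_\pm$ is a polynomial. In both cases the coefficients are found in constant time from prefix sums of the shoelace terms along $\partial P$.

Fix a small $\theta>0$. Discard the points with $|a|>1/\theta$, and in each beam those with $|a-a_e|<\theta$. There are $O(n)$ beams, so this changes~\eqref{eq:J} by $O(n\theta)\Vert d\Vert$. In what remains of a trapezoid of a beam, $|a-a_e|$ varies by a factor $O(\theta^{-2})$. So~\eqref{eq:geom} approximates $A_\pm$ with relative error $\theta$, using $O(\log(1/\theta))$ pieces of degree $O(\log(1/\theta))$.

The same can be done for $w$. For $|a|\le1$ put $z^*=4$, and for $2^i\le|a|\le2^{i+1}$ with $i\ge0$ put $z^*=4^{i+1}$. Then $|(1+a^2)/z^*-1|\le3/4$, and we truncate the binomial series of $z^{-3/2}$ around $z^*$.

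After expanding, \eqref{eq:J} is a sum of five integrals of a function of the left beams times a function of the right beams, where $w$ joins the left factor. Lemma~\ref{lem:overlay} evaluates their approximations in $N_d\log^{O(1)}(n/\theta)$ time. The error is $O(n\theta)\Vert d\Vert$.

A chord that crosses no diagonal cuts a corner $v$ off a single triangle with two walls at $v$. We handle these chords in the same way. The median of the triangle from $v$ plays the role of $d$, with $v$ as its upper endpoint, and $\chi_\pm$ indicate that the line reaches the two walls at $v$. The total error is $O(n^2\theta)\,\mathrm{diam}(P)$, so we take $\theta=\Theta(\delta/n^2)$.
\end{proof}

\subsection{Relative error}

The diameter can be much larger than $D(P)$, so we first cut off the remote parts of $P$. Let $o$ be the centroid of the largest triangle $T$ of the triangulation, and let $\rho$ be the average of $\geo oq$ over $q\in P$.

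We claim that $\rho\le2n^2D(P)$. To see this, average $\geo oq\le\Vert op\Vert+\geo pq$ over $p\in T$ and $q\in P$. Since $|T|\ge|P|/n$, the last term averages to at most $nD(P)$. By convexity of the norm, the average of $\Vert op\Vert$ is at most $D(T)\le n^2D(P)$.

The shortest path map of $o$ can be built in $O(n\log n)$ time~\cite{GHLST}. It splits $P$ into $O(n)$ triangles, on each of which $\geo oq$ is a constant plus the distance to one vertex. The integral over such a triangle has a closed form of constant size~\cite{AF}. Hence we can compute $\rho$ exactly.

Intersect the interior of $P$ with the open square of side $2\rho/\delta$ centered at $o$, and let $P'$ be the closure of the component containing $o$. This is a simple polygon with $O(n)$ corners, and a plane sweep finds it. It arises from $P$ by successive cuts along segments that a shortest path cannot cross twice, so distances in $P'$ agree with those in $P$. Every $q\in P''=P\setminus P'$ has $\geo oq\ge\rho/\delta$, so $|P''|\le\delta|P|$. Now
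\[
|P|^2D(P)=|P'|^2D(P')+2\int_P\int_{P''}\geo pq\diff q\diff p-\int_{P''}\int_{P''}\geo pq\diff q\diff p .
\]
By the triangle inequality through $o$, the last integral is at most $2|P''||P|\rho$. Replacing $\geo pq$ by $\geo oq$ changes the middle term by at most the same amount. The integral of $\geo oq$ over $P''$ is the difference of its integrals over $P$ and $P'$, which we compute exactly as above. Finally, Lemma~\ref{lem:add} with parameter $\delta^2$ gives $D(P')$ within $3\delta\rho$.

Altogether we obtain $D(P)$ within $7\delta\rho\le14\delta n^2D(P)$. Taking $\delta=\eps/(14n^2)$ proves Theorem~\ref{thm:dist}.

\section{Lower bounds}

\subsection{Closed forms}\label{sec:closed}

A \emph{closed form} is a straight-line program whose inputs are the real coordinates of the corners and real constants. Each step is an arithmetic operation, a root, or one of the \emph{transcendental} operations $\exp,\log,\sin,\cos,\arctan$, applied at a point where it is analytic. Intermediate values may be reused, so this includes the named constants of~\cite{AF}. An algorithm may branch arbitrarily when it chooses its output. We use only that an algorithm with a finite description has countably many possible output programs. Programs of this kind were studied for algebraic functions by Grigoriev, Singer and Yao~\cite{GSY}.

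We need the Kolchin--Ostrowski theorem~\cite{Kol}. Let $\mathbb K\subset\mathbb E$ be partial differential fields of characteristic zero with the same constants, and suppose that all first derivatives of $\lambda_1,\dots,\lambda_M\in\mathbb E$ lie in $\mathbb K$. The theorem says that if the $\lambda_i$ are algebraically dependent over $\mathbb K$, then a nontrivial linear combination of them with constant coefficients lies in $\mathbb K$.

\begin{lemma}\label{lem:trans}
Let $F$ be a continuous function on an open ball $U\subset\R^p$. Let $\mathbb K$ be a field of real meromorphic functions on $U$ that contains the rational functions and is closed under differentiation. Let $\lambda_1,\dots,\lambda_M$ be analytic on $U$, with derivatives in $\mathbb K$ and with no nontrivial real linear combination in $\mathbb K$. Suppose that wherever $F$ is analytic, each $\lambda_i$ is a $\mathbb K$-linear combination of $1$ and a partial derivative of $F$ of some order.

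If a countable family of programs contains, for each $x\in U$, a program that returns $F(x)$ on input $x$, then one of the programs has at least $M$ transcendental steps.
\end{lemma}

\begin{proof}
Each program is defined on an open set, and it agrees with $F$ on a relatively closed subset of it. By Baire's theorem, some program agrees with $F$ on a ball. On this ball, let $\mathbb E$ be the field generated over $\mathbb K$ by the values of all steps, including both $\sin g$ and $\cos g$ if either occurs. The transcendence degree of $\mathbb E$ over $\mathbb K$ is at most the number of transcendental steps.

By the chain rule, $\mathbb E$ is closed under differentiation. It contains $F$, and hence every $\lambda_i$. These are algebraically independent over $\mathbb K$ by the Kolchin--Ostrowski theorem.
\end{proof}

In both constructions below, the corners are affine functions of the parameters, and $|P|$ is a polynomial in them. So multiplying by $|P|^2$ costs no transcendental steps.

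\paragraph{Beer-index.}
Take a staircase $R=\bigcup_{j=0}^m[0,x_j]\times[0,y_j]$ with $x_0>\dots>x_m>0$ and $0<y_0<\dots<y_m$. Attach $m$ disjoint pockets $Q_i=[-\ell,0]\times[c_i-w_i,c_i]$ at heights strictly between $0$ and $y_0$. The resulting polygon has $6m+4$ corners. The parameters $x_j,y_j,c_i,w_i$ range over a small ball, and $\ell$ is a sufficiently large constant. The function $F=V(P)$ is continuous by dominated convergence.

For $j\ge1$, let $S_j=[0,x_j]\times[y_{j-1},y_j]$. A point $(x,y)\in S_j$ sees exactly the part of $Q_i$ below the line through $(x,y)$ and $(0,c_i)$. This is a triangle of area $w_i^2x/(2(y-c_i))$. So the ordered visible pairs between $Q_i$ and $S_j$ have measure
\[
\tfrac12w_i^2x_j^2\lambda_{ij},\qquad\text{where }\lambda_{ij}=\log\frac{y_j-c_i}{y_{j-1}-c_i}.
\]
The remaining pairs either lie in $R$, and their contribution is independent of the $w_i$, or lie below height $y_0$, and their contribution is independent of $x_1,\dots,x_m$. Hence
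\[
\partial_{w_i}\partial_{x_j}F=2w_ix_j\lambda_{ij}\qquad(1\le i,j\le m).
\]

Let $\mathbb K$ be the field of rational functions, and suppose that $\sum\gamma_{ij}\lambda_{ij}\in\mathbb K$. The derivative of this sum with respect to $c_i$ has residue $\gamma_{ij}-\gamma_{i,j+1}$ at $c_i=y_j$, where $\gamma_{i,m+1}=0$. The derivative of a rational function has no residues, so all $\gamma_{ij}$ vanish. By Lemma~\ref{lem:trans}, we need $m^2$ transcendental steps.

\paragraph{Expected distance.}
Let $n=5m$, and let $\nu_1,\dots,\nu_n$ be the outer unit normals of a regular $n$-gon. Put $P=\{p:\langle p,\nu_i\rangle\le s_i\text{ for all }i\}$, where $s$ is close to $(1,\dots,1)$, and let $F=|P|^2D(P)$. Denote the edges by $e_i$, and let $v_i=e_i\cap e_{i+1}$.

We use the indices $i\in\{1,3,\dots,2m-1\}$ and $j\in\{2m+2,2m+5,\dots,5m-1\}$. Then the corners $v_i$ and the edges $e_j$ depend on pairwise disjoint sets of parameters. Moving first $e_j$, then $e_i$ and then $e_{i+1}$ gives
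\[
\partial_{s_i}\partial_{s_j}F=2\int_{e_j}\int_{e_i}\Vert pq\Vert\diff p\diff q,
\qquad
\partial_{s_{i+1}}\partial_{s_i}\partial_{s_j}F=\frac2{\sin(2\pi/n)}\int_{e_j}\Vert v_iq\Vert\diff q .
\]
Let $\mathbb K$ be generated by the rational functions of $s$ and the distances between corners. Let $r>0$ be the distance from $v_i$ to the line containing $e_j$, and let $r_0,r_1$ be the distances from $v_i$ to the endpoints of $e_j$. The last integral equals $\frac12r^2\lambda_{ij}$ plus an element of $\mathbb K$, where
\[
\lambda_{ij}=\int_{e_j}\frac{\diff q}{\Vert v_iq\Vert}=\log\frac{r_0+r_1+\Vert e_j\Vert}{r_0+r_1-\Vert e_j\Vert}.
\]

Suppose that $\sum\gamma_{ij}\lambda_{ij}\in\mathbb K$. Fix $i$, and give generic values to all parameters except $s_i$ and $s_{i+1}$. Then $\phi(v)=\sum_j\gamma_{ij}\int_{e_j}\diff q/\Vert vq\Vert$ satisfies a nontrivial polynomial equation in $v$ and $\phi(v)$ on an open set. The function $\phi$ is analytic on the connected complement of the disjoint segments $e_j$, so the equation holds on all of it.

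Let $v$ approach an interior point of $e_j$ along a generic line. At distance $t$ from that point, $\phi=2\gamma_{ij}\log(1/t)+O(1)$. An algebraic function of $t$ is either bounded near $0$ or grows like a power, so $\gamma_{ij}=0$. Lemma~\ref{lem:trans} again gives $m^2$ transcendental steps, which proves Theorem~\ref{thm:closed}.

\subsection{Polygons with holes}\label{sec:seth}

We reduce via the problem of finding a line through one point of each of $K$ colors. Versions of this problem underlie the reductions in~\cite{GO,F1}.

\paragraph{From colored points to the Beer-index.}
Let $K\ge3$ be a constant. Suppose that we are given distinct points in $[0,1]^2$, each having one of $K$ colors, and that the two coordinates of each point are rationals with a common denominator at most $U$. For three non-collinear points, the orientation determinant is at least $U^{-3}$ in absolute value.

Put $\eta=1/(20U^3)$. For each point $z$, take the smallest axis-parallel rectangle with corners in $\eta\mathbb Z^2$ that contains the square $z+[-\eta,\eta]^2$, and let $H_z$ be its interior. It lies within $L_\infty$-distance $2\eta$ of $z$. For a set $S$ of colors, let $P_S$ be the unit square minus the rectangles $H_z$ with colors in $S$. The rectangles have disjoint closures, so $P_S$ is a polygon. Points in the interior of the square give holes, and points on its boundary give notches.

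By inclusion--exclusion,
\[
Z=\sum_S(-1)^{|S|}V(P_S)
\]
is the measure of the pairs $p,q\in[0,1]^2$ such that $pq$ meets a rectangle of every color.

Suppose that a line contains a point of every color. Then every pair $p,q$ within $L_\infty$-distance less than $\eta$ of the two extreme points is counted, so $Z\ge\eta^4$. Conversely, suppose that $pq$ meets $K$ rectangles of different colors. Moving three points of the unit square by at most $2\eta$ in each coordinate changes their determinant by at most $16\eta<U^{-3}$. So the $K$ corresponding points are collinear.

Thus $Z\ge\eta^4$ if the desired line exists, and $Z=0$ otherwise. For large $U$, we can distinguish the cases from the $2^K$ values $B(P_S)$, each known within $U^{-13}$. After scaling, the corners have integer coordinates in $[0,20U^3]$.

\paragraph{From satisfiability to colored points.}
We encode assignments by residues modulo primes, an idea that goes back to Stockmeyer and Meyer~\cite{SM}. Assume that $\gamma<1$, and consider a $k$-CNF formula on $N$ variables. Constants may now depend on $k$ and $\gamma$.

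Put $g=\lceil4k/\gamma\rceil$ and $r=\lceil N/(2g)\rceil$. Divide the variables into $2g$ blocks of size at most $r$. By Bertrand's postulate, we can associate with the blocks distinct primes $p_1,\dots,p_g,q_1,\dots,q_g$ between $2^r$ and $2^{r+2g}$. Let $M=2^{g(r+2g)}$. A pair of integers $0\le\alpha,\beta\le M$ encodes an assignment: the block of $p_i$ is read from the last bits of $\alpha\bmod p_i$, and the block of $q_j$ from the last bits of $\beta\bmod q_j$. By the Chinese remainder theorem, every assignment is encoded by some pair.

The first two colors consist of all points $(0,\alpha/M)$ and all points $(1,\beta/M)$. There is one further color for each pair of $k$-element sets $I,J\subset\{1,\dots,g\}$. Let $\lambda=\prod_{i\in I}p_i$ and $\mu=\prod_{j\in J}q_j$. The line from $(0,\alpha/M)$ to $(1,\beta/M)$ passes through
\begin{equation}\label{eq:point}
\left(\frac\lambda{\lambda+\mu},\ \frac w{(\lambda+\mu)M}\right),\qquad\text{where } w=\mu\alpha+\lambda\beta .
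\end{equation}
Since $\lambda$ and $\mu$ are coprime, we have
\[
\alpha\equiv\mu^{-1}w\pmod\lambda,\qquad\beta\equiv\lambda^{-1}w\pmod\mu .
\]
So $w$ alone determines the values of the blocks indexed by $I$ and $J$. For each integer $0\le w\le(\lambda+\mu)M$, we give the point~\eqref{eq:point} the color $(I,J)$ if these values satisfy all clauses contained in those blocks. Otherwise we omit the point. Different colors lie on different vertical lines.

Every clause is contained in the blocks of some pair $(I,J)$. Hence a line through all colors exists if and only if the formula is satisfiable.

The number $K$ of colors is a constant. With
\[
U=2^{k(r+2g)+1}M=O\bigl(2^{(1+\gamma/4)N/2}\bigr),
\]
all denominators are at most $U$, and each color has at most $U+1$ points. The polygons $P_S$ therefore have at most $n$ corners for some $n$ with $U\le n=O(U)$, and they can be built in $UN^{O(1)}$ time. An algorithm as in Theorem~\ref{thm:seth} would decide the formula in time $O(U^{2-\gamma})=O(2^{(1-\gamma/4)N})$. The exponent does not depend on $k$, which contradicts SETH and proves the theorem.

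\section{Concluding remarks}\label{sec:conc}

Under SETH, Theorem~\ref{thm:beer} is tight up to factors $n^{o(1)}$ when $h=n^{o(1)}$ and when $h=n^{1-o(1)}$. In between, we have not excluded a running time near $n+h^2$. Such an algorithm would have a strong consequence. The points $(0,a/M)$, $(1/2,c/(2M))$ and $(1,b/M)$ are collinear exactly when $a+b=c$, and only the middle points create holes in Section~\ref{sec:seth}. Splitting the middle set into $\sqrt N$ groups would then solve 3SUM for $N$ polynomially bounded integers in $N^{3/2+o(1)}$ time. The best bound we know of is $O(N^{1.921})$~\cite{TS}.

The question from~\cite{AF} about expected distances in polygons with holes remains open. Formula~\eqref{eq:crofton} does not extend to that case, because a chord need not separate the polygon.

\begin{thebibliography}{99}\small
\bibitem{AF} M.~Abrahamsen and V.~Fredslund-Hansen. Degree of convexity and expected distances in polygons. arXiv:2208.07106, 2022.
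\bibitem{ALPPW} J.~Alman, B.~Li, N.~Pant, K.~Pratt and R.~Williams. Finding hypercliques faster than brute force. arXiv:2611.05082, 2026.
\bibitem{AV} J.~Alman and V.~Vassilevska Williams. Truly subquadratic 3SUM and truly subcubic APSP via triangles in sparse lopsided graphs. arXiv:2610.06783, 2026.
\bibitem{Beer} G.~Beer. The index of convexity and the visibility function. \emph{Pacific J. Math.} 44, 1973.
\bibitem{BCKO} M.~de Berg, O.~Cheong, M.~van Kreveld and M.~Overmars. \emph{Computational Geometry: Algorithms and Applications}. Springer, 3rd edition, 2008.
\bibitem{BKLS} K.~Buchin, I.~Kostitsyna, M.~L\"offler and R.~I.~Silveira. Region-based approximation of probability distributions (for visibility between imprecise points among obstacles). \emph{Algorithmica} 81, 2019.
\bibitem{CEGS} B.~Chazelle, H.~Edelsbrunner, L.~Guibas and M.~Sharir. Algorithms for bichromatic line-segment problems and polyhedral terrains. \emph{Algorithmica} 11, 1994.
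\bibitem{CG} B.~Chazelle and L.~Guibas. Visibility and intersection problems in plane geometry. \emph{Discrete Comput. Geom.} 4, 1989.
\bibitem{F1} N.~Fischer. Beyond 3SUM-hardness for geometric problems. arXiv:2610.32162, 2026.
\bibitem{F2} N.~Fischer. The hyperclique hypothesis is false. arXiv:2611.03880, 2026.
\bibitem{GO} A.~Gajentaan and M.~Overmars. On a class of $O(n^2)$ problems in computational geometry. \emph{Comput. Geom.} 5, 1995.
\bibitem{GG} J.~von zur Gathen and J.~Gerhard. \emph{Modern Computer Algebra}. Cambridge University Press, 2nd edition, 2003.
\bibitem{GR} L.~Greengard and V.~Rokhlin. A fast algorithm for particle simulations. \emph{J. Comput. Phys.} 73, 1987.
\bibitem{GSY} D.~Grigoriev, M.~Singer and A.~Yao. On computing algebraic functions using logarithms and exponentials. \emph{SIAM J. Comput.} 24, 1995.
\bibitem{GHLST} L.~Guibas, J.~Hershberger, D.~Leven, M.~Sharir and R.~Tarjan. Linear-time algorithms for visibility and shortest path problems inside triangulated simple polygons. \emph{Algorithmica} 2, 1987.
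\bibitem{IP} R.~Impagliazzo and R.~Paturi. On the complexity of $k$-SAT. \emph{J. Comput. System Sci.} 62, 2001.
\bibitem{Kol} E.~R.~Kolchin. Algebraic groups and algebraic dependence. \emph{Amer. J. Math.} 90, 1968.
\bibitem{MA} G.~Moroz and B.~Aronov. Computing the distance between piecewise-linear bivariate functions. arXiv:1107.2312, 2011.
\bibitem{Rote} G.~Rote. The degree of convexity. \emph{EuroCG}, 2013, with a note added by the author in 2017.
\bibitem{San} L.~A.~Santal\'o. \emph{Integral Geometry and Geometric Probability}. Addison-Wesley, 1976.
\bibitem{Stern} H.~I.~Stern. Polygonal entropy: a convexity measure. \emph{Pattern Recognit. Lett.} 10, 1989.
\bibitem{SM} L.~Stockmeyer and A.~Meyer. Word problems requiring exponential time. \emph{STOC}, 1973.
\bibitem{TS} 3SUM in $O(n^{1.921})$ time via selected-entries subset convolution. arXiv:2612.10907, 2026.
\end{thebibliography}

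\appendix

\section{Integrating over an overlay}\label{app:overlay}

We prove Lemma~\ref{lem:overlay}. The argument follows Moroz and Aronov~\cite{MA}, with the segment-tree decomposition of Chazelle, Edelsbrunner, Guibas and Sharir~\cite{CEGS}.

Give the bottom edge of each trapezoid of $f$ its polynomial as a weight, and give the top edge the negative of that polynomial. We obtain \emph{red} segments $s$, each the graph of a function $s(a)=s_0+s_1a$ over an interval $I_s$, with weights $\phi_s$. Almost everywhere,
\[
f(a,b)=\sum_s\phi_s(a,b)\,[a\in I_s]\,[b>s(a)].
\]
No two red segments cross properly. In the same way $g$ gives \emph{blue} segments $t$ with weights $\psi_t$, and
\begin{equation}\label{eq:pairs}
\iint_\Sigma fg=\sum_{s,t}\int_{I_s\cap I_t}\int_{\max(s(a),t(a))}^1\phi_s\psi_t\diff b\diff a .
\end{equation}

\paragraph{Grouping the pairs.}
Build a segment tree on the $a$-coordinates of all endpoints, and cut each segment into its $O(\log N)$ canonical pieces. Any two intervals are now nested or interior-disjoint. We treat the pairs with $I_t\subseteq I_s$. The pairs with $I_s\subsetneq I_t$ are symmetric.

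At each node, sort the red pieces whose interval is that of the node from bottom to top. Consider a blue piece $t$ whose interval $[\alpha_t,\beta_t]$ is contained in that of the node. Each blue piece is considered at $O(\log N)$ nodes. The signs of $s(\alpha_t)-t(\alpha_t)$ and $s(\beta_t)-t(\beta_t)$ are monotone along the red list. So binary search splits the list into $O(1)$ ranges on which both signs are constant. Each range is a union of $O(\log N)$ subtrees of a balanced tree on the list.

Grouping by subtree and signs partitions the pairs into products $\mathcal R\times\mathcal B$, on each of which both signs are constant. The total size is $\sum(|\mathcal R|+|\mathcal B|)=O(N\log^3N)$.

\paragraph{Summing over one product.}
If the two signs are not strictly opposite, the maximum in~\eqref{eq:pairs} is attained throughout by the same color for all pairs. Otherwise every pair crosses at $a=(t_0-s_0)/(s_1-t_1)$, where we split the outer integral, and $s_1-t_1$ has the same nonzero sign for all pairs.

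In either case, expand $\phi_s$ and $\psi_t$ into monomials and integrate symbolically. The contribution of $\mathcal R\times\mathcal B$ becomes a sum of $k^{O(1)}$ expressions
\begin{equation}\label{eq:cauchy}
\sum_{s\in\mathcal R}\sum_{t\in\mathcal B}\frac{\lambda_s\mu_t}{(s_1-t_1)^j},\qquad0\le j=O(k).
\end{equation}
Here $\lambda_s$ is a coefficient of $\phi_s$ times a monomial in $s_0,s_1$. Likewise, $\mu_t$ is a coefficient of $\psi_t$ times a monomial in $t_0,t_1,\alpha_t,\beta_t$ and a rational constant. The monomials have degree $O(k)$, and $j>0$ occurs only in the crossing case.

For $j=0$, the sum factors. For $j>0$, add the fractions $\lambda_s/(s_1-z)^j$ in a balanced tree, using fast polynomial multiplication. This gives a numerator and a denominator of degree at most $j|\mathcal R|$ in $z$. Evaluate both at all points $z=t_1$ by fast multipoint evaluation. The denominator does not vanish at these points. Both steps take $O(m\log^3m)$ arithmetic operations, where $m=j|\mathcal R|+|\mathcal B|$~\cite[Chapters~8 and~10]{GG}. Summing over all products proves the lemma.

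\section{Bit complexity}\label{app:bits}

Suppose that the coordinates are $L$-bit integers, and put $\Lambda=L+\log(n/\eps)$. We run the algorithm with $\eps/2$ in place of $\eps$. Every vertex of a beam, critical value, breakpoint and polynomial coefficient is computed afresh from $O(1)$ corners and integers of size $O(k)$. All these numbers, and hence all $\lambda_s,\mu_t,s_1,t_1$ in~\eqref{eq:cauchy}, are rationals with $\Lambda^{O(1)}$ bits, and we compute them exactly. Only the evaluation of~\eqref{eq:cauchy} needs to change.

Every triangle has area at least $1/2$, so $V\ge1/4$. It therefore suffices to evaluate each sum within $2^{-C\Lambda}$ for a large constant $C$. We do so with a simple version of the multipole method~\cite{GR}.

If $j>0$, some threshold separates the red slopes from the blue slopes. Measuring from it, we write $|s_1-t_1|=\xi_s+\eta_t$ with positive rationals $\xi_s,\eta_t$ of $\Lambda^{O(1)}$ bits. Classify $s$ by $\lfloor\log_2\xi_s\rfloor$ and $t$ by $\lfloor\log_2\eta_t\rfloor$. There are $\Lambda^{O(1)}$ classes, and for each pair of classes $\xi_s+\eta_t$ lies in an interval $[\zeta,2\zeta]$.

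Replace $1/(\xi_s+\eta_t)$ by the polynomial~\eqref{eq:geom} with $k'$ terms. Every summand of~\eqref{eq:cauchy} has absolute value at most $2^{\Lambda^{O(1)}}$ and changes by a factor $1\pm O(j3^{-k'})$. So some $k'=\Lambda^{O(1)}$ is accurate enough.

After expansion, \eqref{eq:cauchy} consists of $\Lambda^{O(1)}$ products of a sum over $s$ and a sum over $t$. The case $j=0$ already has this form. All summands have $\Lambda^{O(1)}$ bits, so rounding each of them to $\Lambda^{O(1)}$ binary places gives the required accuracy. The cost is $(|\mathcal R|+|\mathcal B|)\Lambda^{O(1)}$ bit operations, which completes the proof of Theorem~\ref{thm:beer}.

\end{document}
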